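\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trg}{\operatorname{Tr}_{\mathrm{g}}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\hs}{\mathsf{H}}
\newcommand{\anc}{\mathsf{E}}
\newcommand{\tw}{\mathcal{T}}

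\begin{document}

\title{No Universal Gate Set for Doubly Stochastic Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that unital quantum channels, the quantum counterparts of doubly stochastic matrices, have no universal set of gates of bounded size. For every large $k$ there is a unital channel on $k+1$ qubits at constant distance from all circuits of $k$-qubit unital channels. The constant is absolute. The circuits may have any length, use arbitrary unitaries, discard any number of maximally mixed ancillas and borrow any number of clean ones. Under the same rules for ancillas, classical doubly stochastic matrices do have a finite universal set.

The proof rests on a structure theorem for circuits that approximate a rigid channel, which is a quantum expander whose Kraus operators satisfy no unexpected cubic relation. Such a circuit can only move weight from a sector where the input is untouched to a sector where the output is finished. Martingale estimates make this quantitative independently of the length of the circuit, and an entanglement argument shows that small gates cannot move the weight.
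\end{abstract}

\section{Introduction}

Most models of computation can be built from a few small gates. Every unitary is a product of two-qubit unitaries \cite{barenco}, and every quantum channel can be realized if one may also prepare and discard clean qubits. Doubly stochastic computation is an exception. Zhan \cite{zhan} proved that the entries of the products of finitely many doubly stochastic matrices form a nowhere dense set, so that no finite set of doubly stochastic gates is universal.

That obstruction depends on the rules for ancillas. In \cite{zhan} the ancillas are clean bits that must be restored at the end. It is just as natural to allow uniformly random bits that may be thrown away, since the resulting matrices are still doubly stochastic. With such bits the obstruction disappears. By Birkhoff's Theorem, a doubly stochastic matrix is approximated by a permutation controlled by random bits, and this can be built from $\mathrm{NOT}$ and Toffoli gates.

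This paper is about the quantum version of the question. A quantum channel is \textit{doubly stochastic}, or \textit{unital}, if it fixes the maximally mixed state. These are exactly the channels that never decrease entropy. They are the steps of the unital quantum algorithms of Girish, Raz and Zhan \cite{grz}, and the largest class of free operations in the resource theory of purity \cite{gour}. Birkhoff's Theorem fails for them \cite{ls}, and unitaries with maximally mixed ancillas cannot approximate all of them \cite{hm}. One may still hope that a few more gates would fill the gap:
\begin{center}
\textit{Is there a finite set of unital gates from which every unital channel can be approximated?}
\end{center}
The method of \cite{zhan} shows that a closure is countable, so it does not apply when unitary gates already generate a continuum. We show that the answer is nevertheless negative, even for infinite gate sets and constant error.

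\begin{theorem}[informally stated]\label{theorem:main}
There is an absolute constant $\varepsilon_0>0$ such that for every sufficiently large $k$, some unital channel on $k+1$ qubits has distance at least $\varepsilon_0$ in diamond norm from every circuit built from
\begin{enumerate}
\item arbitrary unital channels on at most $k$ qubits,
\item arbitrary unitaries on any number of qubits,
\item maximally mixed ancillas, which may be discarded, and
\item clean ancillas, where failure to restore them counts as error.
\end{enumerate}
The length of the circuit and the number of ancillas are unrestricted.
\end{theorem}

So each additional qubit brings doubly stochastic operations that the smaller ones cannot imitate. The same bound holds for all tensor powers of the channel, and in the presence of a catalyst in an arbitrary state. The formal statements are in \cref{section:final}. Some restriction on ancillas is necessary: our channels have three Kraus operators, so a unitary and two clean qubits that need not be restored implement them exactly.

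\subsection{Proof Overview}

The Kraus operators $K_1,K_2,K_3$ of a unital channel $\Psi$ on $\cc^n$ always satisfy the cubic relations $\sum_jK_jK_j^*K_l=\sum_jK_lK_j^*K_j$. We call $\Psi$ \textit{rigid} if they satisfy no other relations of this shape, even approximately, and $\Psi$ is a quantum expander. In \cref{section:rigid} we construct rigid channels by making an unsharp measurement on one qubit and applying one of three unitaries to the other qubits. \Cref{theorem:main} is then a case of the following.

\begin{theorem}[informally stated]\label{theorem:informal}
A rigid channel in dimension $n$ has distance at least a fixed polynomial in $1-d/n$ from all circuits whose non-unitary gates act on dimension $d<n$.
\end{theorem}

Suppose first that a circuit implements $\Psi$ exactly, and cut it between two gates. Arrange its Kraus operators in a matrix $W$, with columns indexed by the history before the cut and rows by the history after it. Since the gates are unital, $WW^*W=W$. Since the circuit implements $\Psi$, we have $W=\sum_iK_i\otimes c_i$. Rigidity lets us compare coefficients and solve for the $c_i$. The result is that the workspace splits into two sectors, one holding the intact input and the other holding the finished output. The whole weight must pass from the first sector to the second, and each passage applies $\Psi$ within a single gate.

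Now entangle the input with a reference system, and look at a passage. Just before it, the reference is maximally entangled with the workspace. Trace out the $d$-dimensional register on which the gate acts. Unitality of the gate gives an intertwining relation between the remaining state and the $K_i$. By expansion, this relation forces the reference to be independent of the rest of the workspace. But removing $d$ dimensions cannot destroy all of the entanglement in dimension $n>d$.

The main difficulty is the approximate case. With total error $\varepsilon$, the sectors are defined only up to an error depending on $\varepsilon$. In a long circuit each gate may move much less weight than that, so we cannot argue gate by gate. In \cref{section:process} we collect the changes of an observable across all gates into one vector, and show by a martingale argument that the algebraic relations between observables can be differentiated with a small \emph{total} error. In \cref{section:gates} we run the entanglement argument on all gates at once.

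\subsection{Related Work}

The closest earlier result is due to Haagerup and Musat \cite{hm}. They exhibited unital channels that are not \textit{factorizable}, meaning that they cannot be obtained from a unitary and a tracial ancilla, even an infinite-dimensional one. This disproved the asymptotic quantum Birkhoff conjecture of \cite{svw}, and it gives a lower bound for circuits whose gates are all unitary. We know of no earlier lower bound for circuits with mixed ancillas once a non-factorizable gate is allowed. Our comparison of coefficients extends their argument from quadratic to cubic relations. The example at the end of \cref{section:rigid} shows that their quadratic criterion is not enough for our purpose.

Without ancillas, indivisible channels \cite{wc} force every exactly universal set of unital qubit channels to be infinite \cite{braun}. This obstruction disappears with two maximally mixed qubits \cite{mp}. Marvian \cite{marvian} showed that local gates are not universal for unitaries with a continuous symmetry, and that a borrowed qubit repairs this for energy-conserving unitaries. Kotowski and Kotowski \cite{kk} study the simulation of unital channels with few clean ancillas that may be discarded.

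Several of our tools are borrowed. Describing dissipation by a derivation comes from noncommutative Dirichlet forms \cite{cs}, and the joint use of forward and backward martingales is in the spirit of Lyons and Zheng \cite{lz}. Averaging over translates of an approximate representation is the idea behind \cite{gh}. Passing from almost invariant states to almost invariant vectors by the Powers--St{\o}rmer inequality goes back to Connes \cite{connes}.

\section{Preliminaries}

All Hilbert spaces are finite-dimensional. We write $\mm_n$ for the complex $n\times n$ matrices, $e_{ab}$ for the matrix units, and $\tr=\Tr/n$ for the normalized trace on $\mm_n$. The operator norm is $\|\cdot\|$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken with respect to the trace in use, which on $\mm_n$ is $\tr$. In an expectation, $u$ and $v$ are independent Haar random unitaries in $\mm_n$. They satisfy
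\begin{equation}\label{eq:haar}
\ex_u\,\overline{u_{ab}}\,u_{a'b'}=\delta_{aa'}\delta_{bb'}/n,\qquad \ex_u\,uxu^*=\tr(x)1.
\end{equation}

\subsection*{Unital Channels and Circuits}

A \textit{unital channel} is a map $\Psi(x)=\sum_iK_ixK_i^*$ whose Kraus operators satisfy $\sum_iK_i^*K_i=\sum_iK_iK_i^*=1$. Its adjoint is $\Psi^*(y)=\sum_iK_i^*yK_i$. Expanding the squares gives
\begin{equation}\label{eq:dirichlet}
\sum_i\|K_ix-yK_i\|_2^2=\sum_i\|K_i^*y-xK_i^*\|_2^2=\|x\|_2^2-\|\Psi(x)\|_2^2+\|y-\Psi(x)\|_2^2.
\end{equation}
The \textit{Choi matrix} of a linear map $\Phi$ defined on $\mm_n$ is $J(\Phi)=\sum_{a,b}e_{ab}\otimes\Phi(e_{ab})$. We measure distance by
\[\Delta(\Phi,\Psi)=\tfrac1n\Tr|J(\Phi)-J(\Psi)|.\]
This compares the outputs on one maximally entangled input, so it is at most the distance in diamond norm.

\begin{definition}
A \textit{$d$-gate} on a Hilbert space $\hs$ is a channel with Kraus operators $U^*(F_j\otimes1)V$, where $U,V:\hs\to\cc^{d'}\otimes\hs'$ are unitary, $d'\leq d$, and the $F_j$ are Kraus operators of a unital channel on $\mm_{d'}$.

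A \textit{$d$-circuit} on $\cc^n$ consists of an ancilla space $\anc$, a nonzero projection $\pi_0$ on $\anc$, and $d$-gates $\Gamma_1,\ldots,\Gamma_T$ on $\hs=\cc^n\otimes\anc$. With $\pi=1\otimes\pi_0$, it \textit{implements} the map
\[\Phi(x)=\frac{1}{\Tr\pi_0}\Tr_{\anc}\big(\pi\,\Gamma_T\cdots\Gamma_1(x\otimes\pi_0)\,\pi\big).\]
\end{definition}

Every unitary is a $1$-gate. The circuits of \cref{theorem:main} are $2^k$-circuits in which $\pi_0$ is the identity on the mixed ancillas and $|0\cdots0\rangle\langle0\cdots0|$ on the clean ones. Compressing by $\pi$ corresponds to taking a submatrix in \cite{zhan}. We do not renormalize, so any weight that leaves the range of $\pi$ counts as error.

\subsection*{Two Inequalities}

Every positive operator $Z$ on $\cc^d\otimes\hs'$ satisfies
\begin{equation}\label{eq:index}
Z\leq d\cdot1\otimes\Tr_{\cc^d}Z.
\end{equation}
For $Z$ of rank one this is Cauchy--Schwarz in a Schmidt basis, and the general case follows by summing.

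\begin{lemma}\label{lemma:sqrt}
If $\rho,\rho'\geq0$ and $\|K\|\leq1$, then $\|K\sqrt\rho-\sqrt{\rho'}K\|_2^2\leq2\|K\rho-\rho'K\|_1$.
\end{lemma}
\begin{proof}
Let $X=\left(\begin{smallmatrix}0&K^*\\K&0\end{smallmatrix}\right)$ and $D=\rho\oplus\rho'$. Then
\[\sin^2(1)\,\|[X,\sqrt D]\|_2^2\leq\|[e^{\mathrm{i}X},\sqrt D]\|_2^2\leq\|[e^{\mathrm{i}X},D]\|_1\leq\|[X,D]\|_1.\]
The first step uses $|e^{\mathrm{i}s}-e^{\mathrm{i}t}|\geq\sin(1)|s-t|$ for $s,t\in[-1,1]$, in an eigenbasis of $X$. The second is the Powers--St{\o}rmer inequality $\|\sqrt D-\sqrt{D'}\|_2^2\leq\|D-D'\|_1$ \cite{ps} with $D'=e^{\mathrm{i}X}De^{-\mathrm{i}X}$. The third follows by differentiating $e^{\mathrm{i}sX}De^{-\mathrm{i}sX}$. Now read off the blocks and use $\sin^2(1)>1/2$.
\end{proof}

\section{Rigid Channels}\label{section:rigid}

Indices of $K$ range over $\{1,2,3\}$. Let $\mathcal{R}\subset\cc^{27}$ be the three-dimensional space of arrays
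\[m_{ijl}=\delta_{ij}a_l-\delta_{jl}a_i,\qquad a\in\cc^3.\]
For every unital channel with three Kraus operators and every $m\in\mathcal{R}$, we have $\sum m_{ijl}K_iK_j^*K_l=0$.

\begin{definition}
A unital channel $\Psi$ on $\mm_n$ with Kraus operators $K_1,K_2,K_3$ is \textit{$\kappa$-rigid}, for $\kappa>0$, if
\begin{enumerate}
\item[(R1)] $\sum_i\|K_ix-yK_i\|_2^2\geq\kappa\|x-\tr(x)1\|_2^2$ for all $x,y\in\mm_n$;
\item[(R2)] $\big\|\sum_{i,j,l}m_{ijl}K_iK_j^*K_l\big\|_2\geq\kappa\cdot\operatorname{dist}(m,\mathcal{R})$ for all $m\in\cc^{27}$.
\end{enumerate}
\end{definition}

By \cref{eq:dirichlet}, (R1) says that $\|\Psi(x)\|_2^2\leq(1-\kappa)\|x\|_2^2$ for traceless $x$, so that $\Psi$ is a quantum expander.

\begin{lemma}\label{lemma:gram}
If $\Psi$ is $\kappa$-rigid, then each of the families $\{K_l\}$, $\{K_j^*K_l\}$ and $\{K_iK_j^*\}$ has a Gram matrix with least eigenvalue $\Omega(\kappa^2)$.
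\end{lemma}
\begin{proof}
Suppose $\delta_{i1}m_{jl}=\delta_{ij}a_l-\delta_{jl}a_i$ for all $i,j,l$. Taking $i=j\notin\{1,l\}$ gives $a_l=0$, and so $m=0$. Hence for every $m\in\cc^9$ the array $(\delta_{i1}m_{jl})$ has distance $\Omega(|m|)$ from $\mathcal{R}$, and
\[\Big\|\sum m_{jl}K_j^*K_l\Big\|_2\geq\Big\|K_1\sum m_{jl}K_j^*K_l\Big\|_2=\Omega(\kappa|m|).\]
For $\{K_iK_j^*\}$, multiply by $K_1$ on the right instead. The family $\{K_l\}$ reduces to $\{K_j^*K_l\}$ after multiplying by $K_1^*$ on the left.
\end{proof}

In particular, the inner products of a matrix $z$ with the members of one of these families can be prescribed arbitrarily. Taking $z$ in the span of the family, $\|z\|$ is bounded in terms of $\kappa$ and the prescribed values.

\begin{theorem}\label{theorem:exist}
There is an absolute $\kappa>0$ such that $\kappa$-rigid channels exist on $\mm_n$ for all sufficiently large even $n$. They can be given explicitly when $n/2$ is prime.
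\end{theorem}
\begin{proof}
We need unitaries $U_1,U_2\in\mm_{n/2}$ such that, for an absolute constant $C_0$,
\begin{enumerate}
\item[(a)] $\|x-\tr(x)1\|_2\leq C_0(\|[U_1,x]\|_2+\|[U_2,x]\|_2)$ for all $x$;
\item[(b)] $|\tr w(U_1,U_2)|\leq1/30$ for each nontrivial element $w$ of length at most $6$ in the free group.
\end{enumerate}
Independent Haar unitaries satisfy both with probability tending to $1$. Indeed, the norm of $x\mapsto\frac14\sum_j(U_jxU_j^*+U_j^*xU_j)$ on traceless matrices tends to $\sqrt3/2$ in probability \cite{hastings}, and the normalized trace of each nontrivial word tends to $0$ in probability \cite{voiculescu}.

If $n/2=p$ is prime, we can instead take the images of $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ in the irreducible representation of $\mathrm{SL}_2(\mathbb{F}_p)$ on mean-zero functions on the projective line. These two matrices freely generate a subgroup of $\mathrm{SL}_2(\mathbb{Z})$, and their Cayley graphs modulo $p$ have a uniform spectral gap \cite{bg}. This gives (a), since by irreducibility conjugation fixes no nonzero traceless matrix. For large $p$ no word in (b) reduces to $\pm1$. So each fixes at most two points of the projective line, and its normalized trace has modulus at most $1/p$.

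Let $\sigma_x,\sigma_z$ be the Pauli matrices, $s_1=\sigma_z$ and $s_{2,3}=(-\sigma_z\pm\sqrt3\sigma_x)/2$. With $U_3=1$, define
\[k_i=\frac{2+s_i}{\sqrt{15}},\qquad K_i=k_i\otimes U_i.\]
The matrices $k_i^2=(5+4s_i)/15$ sum to $1$, so this is a unital channel. They also span the space $\mathcal{S}$ of symmetric $2\times2$ matrices.

For (R1), let $\eta^2=\sum_i\|K_ix-yK_i\|_2^2$. By \cref{eq:dirichlet} we have $\|[K_i^*K_j,x]\|_2\leq2\eta$. Taking $i=j$ shows that $x$ commutes with $\sigma_x\otimes1$ and $\sigma_z\otimes1$ up to $O(\eta)$. Averaging over the Pauli group, $\|x-1\otimes x'\|_2=O(\eta)$ for some $x'$. Taking $i=3$ then gives $\|[U_j,x']\|_2=O(\eta)$, and (a) shows that $x$ is within $O(\eta)$ of a scalar.

For (R2), the products $U_iU_j^*U_l$ represent $15$ distinct elements of the free group: twelve with $i\neq j\neq l$, and the three $U_l$. By (b) their Gram matrix is at least $1/2$. Grouping the terms accordingly,
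\[\Big\|\sum m_{ijl}K_iK_j^*K_l\Big\|_2^2=\Big\|\sum_wz_w\otimes w(U_1,U_2)\Big\|_2^2\geq\frac12\sum_w\|z_w\|_2^2.\]
The linear map $m\mapsto(z_w)_w\in\mm_2^{15}$ does not depend on $n$ and vanishes on $\mathcal{R}$, so it suffices to show that it has rank $24$. Different $z_w$ involve disjoint sets of variables. Each of the first twelve is $m_{ijl}k_ik_jk_l$ and contributes rank $1$. The coefficient of $U_l$ ranges over $\mathcal{S}k_l+k_l\mathcal{S}$. This is all of $\mm_2$, because $k_l$ is proportional to $\operatorname{diag}(3,1)$ in a real orthonormal basis. So the rank is $12+3\cdot4=24$.
\end{proof}

\begin{example}
The measurement has to be unsharp. Replace $k_i$ by the rank-one matrix $(1+s_i)/\sqrt6$. The channel is still an expander, and the $K_i^*K_j$ are still linearly independent, so it is not factorizable by \cite[Section 2]{hm}. Yet a $6$-circuit with one mixed qutrit implements it for every $n$. The first gate measures the qubit, writes the outcome $i$ on the qutrit and randomizes the qubit. A controlled unitary then applies $U_i$. The last gate reads $i$, prepares the qubit in the range of $k_i$ and randomizes the qutrit. All three gates are unital.
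\end{example}

\section{Circuits That Approximate a Rigid Channel}\label{section:process}

Fix a $\kappa$-rigid channel $\Psi$ on $\mm_n$, and a circuit that implements a map $\Phi$. The size of the gates plays no role in this section. Let $P_\Psi$ be the projection onto the range of $J(\Psi)$, and define
\begin{equation}\label{eq:eps}
\varepsilon=1-\tfrac1n\Tr(P_\Psi J(\Phi)).
\end{equation}
Then $0\leq\varepsilon\leq1$ and $\varepsilon\leq\Delta(\Phi,\Psi)$.

We call a quantity \textit{bounded} if its modulus is at most $C$, and \textit{small} if its modulus is at most $C\varepsilon^{1/C}$. Here $C$ depends only on $\kappa$, and not on $n$ or the circuit. It is enlarged a fixed finite number of times during the proof. Matrix variables such as $x,y,z$ have bounded operator norm, and all estimates are uniform in them. A \textit{bounded combination} is a linear combination, or an integral, whose coefficients have bounded total modulus.

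We identify $x\in\mm_n$ with the operator $x\otimes\pi_0$ on $\hs$. Thus the unit of $\mm_n$ is now $\pi$, while $1$ is the identity on $\hs$. Let $\mathcal{B}=\mm_n+\cc(1-\pi)$. For operators on $\hs$, and for block matrices of them, we use the trace $\tau=\Tr/\Tr\pi$, which extends $\tr$. Elements of $\mathcal{B}$ multiply block matrices entrywise.

Let $G_{t,j}$ be the Kraus operators of $\Gamma_t$. For a history $h=(j_1,\ldots,j_T)$, let $G_h=G_{T,j_T}\cdots G_{1,j_1}$. Let $z_1,z_2,z_3$ be the basis of $\operatorname{span}\{K_i\}$ with $\tr(z_i^*K_j)=\delta_{ij}$, which is bounded by \cref{lemma:gram}. Define
\[\tw(Z)=\ex_u\,uZu^*,\qquad\Pi(Z)=\sum_iK_i\tw(z_i^*Z),\qquad\Pi^\perp(Z)=\pi Z\pi-\Pi(Z).\]
So $\Pi$ compresses by $\pi$ and projects the tensor factor $\mm_n$ orthogonally onto $\operatorname{span}\{K_i\}$. Writing \cref{eq:eps} in terms of the Kraus operators of $\Phi$ gives $1-\varepsilon=\sum_h\|\Pi(G_h)\|_2^2$.

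\begin{definition}
A \textit{test} is a bounded combination $L(Z)=\sum_\alpha y_\alpha Zx_\alpha$ of two-sided multiplications by bounded elements of $\mathcal{B}$, such that $\sum_h\|L(G_h)\|_2^2$ is small.
\end{definition}

Since $\sum_h\|G_h\pi\|_2^2=\sum_h\|\pi G_h\|_2^2=1$, the Pythagorean theorem shows that
\begin{equation}\label{eq:tests}
Z\mapsto(1-\pi)Z\pi,\qquad Z\mapsto\pi Z(1-\pi),\qquad Z\mapsto y\,\Pi^\perp(Z)\,x\quad(x,y\in\mm_n)
\end{equation}
are tests. If $L$ is a test, so is $Z\mapsto yL(Z)x$ for $x,y\in\mathcal{B}$.

\subsection{Null Processes}

A \textit{process} is a sequence $\phi=(\phi_0,\ldots,\phi_T)$ of operators on $\hs$, with products and adjoints taken at each time. The basic examples are, for $x\in\mathcal{B}$,
\[\Lambda(x)_t=\Gamma_t\cdots\Gamma_1(x),\qquad\Theta(x)_t=\Gamma_{t+1}^*\cdots\Gamma_T^*(x).\]
A \textit{polynomial} is a bounded combination of products of boundedly many of these.

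A \textit{flow} is a family $\xi=(\xi_{t,j})$ of operators on $\hs$, indexed like $G=(G_{t,j})$. Flows form a Hilbert space $\mathcal{F}$, with norm $|\cdot|$, on which processes act from both sides:
\[\ip{\xi}{\eta}=\sum_{t,j}\tau(\xi_{t,j}^*\eta_{t,j}),\qquad(\phi\xi\psi)_{t,j}=\phi_t\,\xi_{t,j}\,\psi_{t-1}.\]
We write $\xi\approx\eta$ if $|\xi-\eta|$ is small. This controls a sum over all gates, with no division by $T$.

The \textit{derivative} of a process is the flow $\partial\phi=G\phi-\phi G$. It satisfies $\partial(\phi\psi)=(\partial\phi)\psi+\phi\,\partial\psi$. Because the gates are unital channels,
\begin{align}
\ip{G}{\phi\,\partial S}&=\sum_t\tau\big(\phi_t(\Gamma_t(S_{t-1})-S_t)\big),\label{eq:forward}\\
\ip{G}{(\partial S)\phi}&=\sum_t\tau\big((S_{t-1}-\Gamma_t^*(S_t))\phi_{t-1}\big),\nonumber\\
|\partial S|^2&=\sum_t\big(\|S_{t-1}\|_2^2+\|S_t\|_2^2-2\operatorname{Re}\tau(S_t^*\Gamma_t(S_{t-1}))\big).\nonumber
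\end{align}
It follows that $|\partial(S^*)|=|\partial S|$, and that
\begin{gather}
\ip{G}{\phi\,\partial\Lambda(x)}=0,\qquad\ip{G}{(\partial\Theta(x))\phi}=0,\label{eq:martingale}\\
|\partial S|^2=\|S_0\|_2^2-\|S_T\|_2^2-2\operatorname{Re}\ip{G}{S^*\partial S}=\|S_T\|_2^2-\|S_0\|_2^2+2\operatorname{Re}\ip{G}{(\partial S)S^*}.\label{eq:energy}
\end{gather}
Directly from the definitions we also have
\begin{equation}\label{eq:swap}
\ip{G}{\xi\phi}=\ip{G}{\phi\xi}+\ip{\partial(\phi^*)}{\xi}.
\end{equation}

The norm $\|\phi\|_\partial=\max_t\|\phi_t\|+|\partial\phi|$ is submultiplicative. For $x\in\mm_n$, \cref{eq:martingale,eq:energy} give $|\partial\Lambda(x)|,|\partial\Theta(x)|\leq\|x\|_2$. Since $\Lambda(1)=\Theta(1)=1$ and $\partial1=0$, every polynomial is bounded in this norm.

\begin{definition}
A process $S$ is \textit{null} if $\|S\|_\partial$ is bounded, and the three quantities
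\[\max_t\|S_t\|_2,\qquad|\partial S|,\qquad\sup_{\|\phi\|_\partial\leq1}|\ip{G}{\phi\,\partial S}|\]
are small. We write $\phi\equiv\psi$ if $\phi-\psi$ is null.
\end{definition}

By \cref{eq:swap}, using $\ip{G}{(\partial S)\phi}$ in the third quantity gives the same notion. Bounded combinations of null processes are null. The purpose of the third condition is to make null processes an ideal.

\begin{lemma}\label{lemma:ideal}
If $S$ is null and $\chi$ is a polynomial, then $S^*$, $S\chi$ and $\chi S$ are null.
\end{lemma}
\begin{proof}
By \cref{eq:forward}, $\ip{G}{\phi\,\partial(S^*)}$ is the complex conjugate of $\ip{G}{\phi^*\partial S}$, so $S^*$ is null. It therefore suffices to treat $S\chi$ with $\chi=\Lambda(x)$ or $\chi=\Theta(x)$. Clearly $\|S\chi\|_\partial$ is bounded and $\max_t\|S_t\chi_t\|_2$ is small. By \cref{eq:martingale,eq:swap},
\begin{align*}
\ip{G}{\phi\,\partial(S\chi)}&=\ip{G}{\chi\phi\,\partial S}+\ip{\partial(\chi^*)}{\phi\,\partial S}&&\textrm{if }\chi=\Lambda(x),\\
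\ip{G}{\partial(S\chi)\,\phi}&=\ip{G}{(\partial S)\chi\phi}-\ip{\partial(S^*)}{(\partial\chi)\phi}&&\textrm{if }\chi=\Theta(x).
\end{align*}
In both cases the right side is small whenever $\|\phi\|_\partial$ is bounded. Taking $\phi=(S\chi)^*$ in the corresponding form of \cref{eq:energy} shows that $|\partial(S\chi)|$ is small. So $S\chi$ is null.
\end{proof}

Let $A_t$ be the block row whose entries are all the products $G_{t,j_t}\cdots G_{1,j_1}$. Let $B_t$ be the block row whose entries are all the $(G_{T,j_T}\cdots G_{t+1,j_{t+1}})^*$. In particular $A_0=B_T=1$. Then
\[A_tA_t^*=B_tB_t^*=1,\qquad\Lambda(x)_t=A_txA_t^*,\qquad\Theta(y)_t=B_tyB_t^*.\]

\begin{lemma}\label{lemma:test}
If $L(Z)=\sum_\alpha y_\alpha Zx_\alpha$ is a test, then
\[\xi\coloneqq\sum_\alpha(\partial\Theta(y_\alpha))\Lambda(x_\alpha)\approx0\qquad\textrm{and}\qquad R\coloneqq\sum_\alpha\Theta(y_\alpha)\Lambda(x_\alpha)\equiv0.\]
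\end{lemma}
\begin{proof}
Let $X_t=\sum_\alpha\Theta(y_\alpha)_tA_tx_\alpha$. For $t\geq1$ this row consists of the blocks $X_{t,j}=\sum_\alpha\Theta(y_\alpha)_tG_{t,j}A_{t-1}x_\alpha$, and $\sum_jG_{t,j}^*X_{t,j}=X_{t-1}$. Therefore
\[\sum_j\|G_{t,j}X_{t-1}-X_{t,j}\|_2^2=\|X_t\|_2^2-\|X_{t-1}\|_2^2.\]
We have $\xi_{t,j}=(G_{t,j}X_{t-1}-X_{t,j})A_{t-1}^*$ and $R_t=X_tA_t^*$. Summing over $t$, both $|\xi|^2$ and $\|R_t\|_2^2$ are at most $\|X_T\|_2^2=\sum_h\|L(G_h)\|_2^2$, which is small.

Next, $\partial R=\xi+\sum_\alpha\Theta(y_\alpha)\partial\Lambda(x_\alpha)$. By \cref{eq:martingale} we have $\ip{G}{\phi\,\partial R}=\ip{G}{\phi\xi}$ and $\ip{G}{\xi\phi}=0$. So \cref{eq:swap} gives $\ip{G}{\phi\,\partial R}=-\ip{\partial(\phi^*)}{\xi}$, which is small when $\|\phi\|_\partial$ is bounded. Taking $\phi=R^*$ in \cref{eq:energy} shows that $|\partial R|$ is small.
\end{proof}

\subsection{The Two Sectors}

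We will use the following step several times, and call it \textit{comparing coefficients}. Suppose $\sum_sv_sm_s=0$, where $v_s$ runs over a family of matrices in $\mm_n$, and each $m_s=\pi m_s\pi$ commutes with $\mm_n$. Multiplying by $v_r^*$ and applying $\tw$ gives $\sum_s\tr(v_r^*v_s)m_s=0$ for each $r$. Now apply the pseudoinverse of the Gram matrix. For the families in \cref{lemma:gram} we get $m_s=0$. For the family $\{K_iK_j^*K_l\}$ we get
\[m_{ijl}=\delta_{ij}a_l-\delta_{jl}a_i,\]
where the $a_l$ are bounded combinations of the $m_{ijl}$. By \cref{lemma:gram} and (R2), the whole step uses only bounded combinations of bounded two-sided multiplications. So it remains valid for each of the approximate equalities below.

Let $W_t=B_t^*A_t$. This block matrix has one entry $G_h$ for each history. We now drop the subscript $t$, and note that
\[WW^*W=W,\qquad A=BW,\qquad B=AW^*,\qquad A^*A=W^*W,\qquad B^*B=WW^*.\]
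A \textit{word} is an alternating product of boundedly many $W$ and $W^*$, with bounded elements of $\mathcal{B}$ inserted anywhere. An \textit{expression} is a bounded combination of words of the same shape. It is \textit{negligible} if it is a bounded combination of words in each of which one $W$ or $W^*$ has been replaced by $L(W)$ or $L(W)^*$, for a test $L$. For expressions, $\equiv$ means that the difference is negligible. This relation is preserved by adjoints and products.

A negligible expression has small $2$-norm at every time. Moreover, it becomes a null process after multiplying by $A$ or $B$ on the left and by $A^*$ or $B^*$ on the right, whichever fit its shape. Indeed, substituting $W=B^*A$ turns each word into a product of processes $\Lambda(x)$ and $\Theta(y)$, with one factor $ByL(W)xA^*$ or its adjoint. That factor is null by \cref{lemma:test}, and the product is null by \cref{lemma:ideal}.

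\begin{proposition}\label{proposition:sectors}
There are adjoint-preserving linear maps $f,g$ from $\mm_n$ to processes, taking bounded matrices to polynomials, such that for $x,y\in\mm_n$,
\begin{gather*}
f(x)f(y)\equiv f(xy),\qquad g(x)g(y)\equiv g(xy),\qquad g(y)f(x)\equiv f(x)g(y)\equiv0,\\
\Lambda(x)\equiv f(x)+g(\Psi(x)),\qquad\Theta(y)\equiv f(\Psi^*(y))+g(y).
\end{gather*}
\end{proposition}

Here $f$ describes the sector that holds the input, and $g$ the sector that holds the output.

\begin{proof}
Let $w=\Pi(W)=\sum_iK_ic_i$, where $c_i=\tw(z_i^*W)$ commutes with $\mm_n$ and satisfies $c_i=\pi c_i\pi$. The tests in \cref{eq:tests} give $W\pi\equiv w\equiv\pi W$. Compressing $WW^*W=W$ by $\pi$ gives $ww^*w\equiv w$, that is,
\[\sum_{i,j,l}K_iK_j^*K_l\,(c_ic_j^*c_l-\delta_{jl}c_i)\equiv0.\]
Comparing coefficients, there are expressions $a_i,b_i$ such that
\begin{equation}\label{eq:cubic}
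c_ic_j^*c_l\equiv\delta_{ij}a_l+\delta_{jl}b_i,\qquad a_i+b_i=c_i.
\end{equation}

Let $P_i=c_i^*c_i$. By \cref{eq:cubic} we have $c_iP_i\equiv c_i$, so $P_i^2\equiv P_i$. For $j\neq i$ we have $P_iP_j\equiv c_i^*b_i$, which does not depend on $j$. By taking adjoints, $P_iP_j$ does not depend on $i\neq j$ either. As there are three indices, all six products $P_iP_j$ with $i\neq j$ agree. Hence the self-adjoint expression $p=P_1P_2P_1$ satisfies $p\equiv P_iP_j$ and $p^2\equiv p$. For $i\neq j$ we then get
\[b_i\equiv c_iP_j\equiv c_iP_iP_j\equiv c_ip,\qquad P_ip\equiv p,\qquad c_i^*c_jp\equiv c_i^*c_jP_jP_i\equiv(c_ic_j^*c_i)^*c_i\equiv0.\]
Symmetrically, let $Q_i=c_ic_i^*$ and $q=Q_1Q_2Q_1$. Then $q^2\equiv q$, $a_i\equiv qc_i$ and $qc_ic_j^*\equiv\delta_{ij}q$. Thus $c_i\equiv qc_i+c_ip$, and multiplying by $q$ gives $qc_ip\equiv0$. Both $p$ and $q$ commute with $\mm_n$, so
\begin{equation}\label{eq:split}
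w\equiv qw+wp,\qquad qwp\equiv0,\qquad w^*ywp\equiv\Psi^*(y)p,\qquad qwxw^*\equiv q\Psi(x).
\end{equation}

Define $f(x)=AxpA^*$ and $g(y)=ByqB^*$. By \cref{eq:split},
\[f(x)f(y)\equiv Axp\,w^*w\,pyA^*\equiv f(xy),\qquad g(x)g(y)\equiv Bxq\,ww^*\,qyB^*\equiv g(xy),\]
and $g(y)f(x)\equiv By\,qwp\,xA^*\equiv0$. Taking adjoints gives $f(x)g(y)\equiv0$. Finally,
\begin{align*}
\Lambda(x)&=BWxA^*\equiv BwpxA^*+BqwxA^*\equiv ApxA^*+Bqwxw^*B^*\equiv f(x)+g(\Psi(x)),\\
\Theta(y)&=ByWA^*\equiv BywpA^*+ByqwA^*\equiv Aw^*ywpA^*+ByqB^*\equiv f(\Psi^*(y))+g(y).\qedhere
\end{align*}
\end{proof}

\subsection{The Flow Between the Sectors}

We now determine the derivatives of $f$ and $g$. The next theorem says that the gates change them only by passing from the first sector to the second while applying the $K_i$, and that the total amount of such passage is not small.

\begin{theorem}\label{theorem:flow}
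There are linear maps $\xi_1,\xi_2,\xi_3:\mm_n\to\mathcal{F}$, taking bounded matrices to bounded flows, such that for $x,y\in\mm_n$:
\begin{enumerate}
\item[(a)] $g(y)\xi_i(x)\approx\xi_i(yx)$ and $\xi_i(x)\Lambda(y)\approx\xi_i(x)f(y)\approx\xi_i(xy)$;
\item[(b)] $\partial f(x)\approx\sum_i\xi_i(K_ix)$ and $\partial g(x)\approx-\sum_i\xi_i(xK_i)$;
\item[(c)] $\kappa\leq C\sum_i\ex_u|\xi_i(u)|^2+C\varepsilon^{1/C}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a flow \textit{admissible} if it is a bounded combination of flows $\phi(\partial\chi)\psi$ with $\phi,\chi,\psi$ polynomials. Admissible flows are bounded. If $S$ is null and $\xi$ is admissible, then $S\xi\approx0\approx\xi S$. This follows from \cref{lemma:ideal} and the identities
\[S\phi\,\partial\chi=\partial(S\phi\chi)-\partial(S\phi)\,\chi,\qquad(\partial\chi)\psi S=\partial(\chi\psi S)-\chi\,\partial(\psi S).\]

Let $\mathcal{A}=\mm_n\oplus\mm_n\oplus\cc$, and let $e_1,e_2,e_0$ be the units of its three summands. Define
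\[\theta(x,y,s)=f(x)+g(y)+s(1-f(\pi)-g(\pi)).\]
By \cref{proposition:sectors}, $\theta(a)\theta(b)\equiv\theta(ab)$ for bounded $a,b\in\mathcal{A}$. We abbreviate $\theta(a)\xi\theta(b)$ to $a\xi b$. On admissible flows this obeys the rules of an $\mathcal{A}$-bimodule up to $\approx$.

\medskip\noindent\textit{Step 1: the derivative is a commutator.}
Let $\zeta=\ex_a(\partial\theta(a))a^*$, where $a$ is a Haar unitary of $\mathcal{A}$. For a unitary $b\in\mathcal{A}$ we have $\partial\theta(ba)\approx(\partial\theta(b))a+b\,\partial\theta(a)$. Multiplying on the right by $a^*=(ba)^*b$ and averaging over $a$ gives
\begin{equation}\label{eq:inner}
\partial\theta(b)\approx\zeta b-b\zeta.
\end{equation}
By linearity this holds for all bounded $b$. Let $\zeta_{rs}=e_r\zeta e_s$. For $r,s\in\{1,2\}$, we let $\mm_n$ act on flows in the block $(r,s)$ through summand $r$ on the left and summand $s$ on the right. This defines $\tw$, $\Pi$ and $\Pi^\perp$ on the block. Call an admissible flow $m$ in the block \textit{central} if $xm\approx mx$ for $x\in\mm_n$. The values of $\tw$ are central, and coefficients can be compared when they are central.

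\medskip\noindent\textit{Step 2: applying the tests.}
By \cref{proposition:sectors}, $\Lambda(x)\equiv\theta(\hat\Lambda(x))$ and $\Theta(x)\equiv\theta(\hat\Theta(x))$ for the linear maps $\hat\Lambda,\hat\Theta:\mathcal{B}\to\mathcal{A}$ given by
\[\hat\Lambda(x)=(x,\Psi(x),0),\quad\hat\Theta(x)=(\Psi^*(x),x,0)\quad(x\in\mm_n),\qquad\hat\Lambda(1-\pi)=\hat\Theta(1-\pi)=e_0.\]
Each test $\sum_\alpha y_\alpha Zx_\alpha$ in \cref{eq:tests} satisfies $\sum_\alpha\hat\Theta(y_\alpha)\hat\Lambda(x_\alpha)=0$. For the first two this is clear, and for the third it follows from $\Pi^\perp(K_i)=0$. So \cref{lemma:test} and \cref{eq:inner} give
\[\sum_\alpha\hat\Theta(y_\alpha)\,\zeta\,\hat\Lambda(x_\alpha)\approx0.\]
The first two tests show that $\zeta_{01},\zeta_{02},\zeta_{10},\zeta_{20}\approx0$. For the third test, the four blocks read
\begin{align*}
y\,\Pi^\perp(\zeta_{21})\,x&\approx0,&\sum_iK_i^*y\,\Pi^\perp(K_i\zeta_{11})\,x&\approx0,\\
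\sum_ly\,\Pi^\perp(\zeta_{22}K_l)\,xK_l^*&\approx0,&\sum_{i,l}K_i^*y\,\Pi^\perp(K_i\zeta_{12}K_l)\,xK_l^*&\approx0.
\end{align*}
To isolate an index $i$, put $y=z_iu$, multiply by $u^*$ on the left and average. To isolate $l$, put $x=vz_l$, multiply by $v^*$ on the right and average. We obtain, for all $i$ and $l$,
\begin{equation}\label{eq:blocks}
\Pi^\perp(\zeta_{21})\approx0,\qquad\Pi^\perp(K_i\zeta_{11})\approx0,\qquad\Pi^\perp(\zeta_{22}K_l)\approx0,\qquad\Pi^\perp(K_i\zeta_{12}K_l)\approx0.
\end{equation}

\medskip\noindent\textit{Step 3: only $\zeta_{21}$ contributes.}
We claim that an admissible flow $\eta$ in a block is central if $\Pi^\perp(K_j\eta)\approx0$ for all $j$. Write $K_j\eta\approx\sum_lK_lm_{jl}$ with $m_{jl}$ central. Then $\eta\approx\sum_{j,l}K_j^*K_lm_{jl}$, and so
\[\sum_{j,l}K_1K_j^*K_lm_{jl}\approx K_1\eta\approx\sum_{i,j}K_iK_j^*K_jm_{1i}.\]
Comparing coefficients gives $\delta_{i1}m_{jl}-\delta_{jl}m_{1i}\approx\delta_{ij}a_l-\delta_{jl}a_i$ for some flows $a_l$. Taking $i=j\notin\{1,l\}$ gives $a_l\approx0$. Taking $i=1$ then gives $m_{jl}\approx\delta_{jl}m_{11}$, so $\eta\approx m_{11}$ is central. The mirror argument shows that $\eta$ is central if $\Pi^\perp(\eta K_j)\approx0$ for all $j$.

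By \cref{eq:blocks}, the flows $\zeta_{11}$, $\zeta_{22}$ and $m_l\coloneqq\zeta_{12}K_l$ are therefore central. Hence $\zeta_{12}\approx\sum_lK_l^*m_l$, and for each $j$,
\[\sum_lK_l^*K_jm_l\approx\zeta_{12}K_j=m_j\approx\sum_lK_l^*K_lm_j.\]
The coefficient of $K_l^*K_l$ for $l\neq j$ gives $m_j\approx0$. So $\zeta_{12}\approx0$. The three diagonal blocks commute with $\mathcal{A}$ up to $\approx$, so \cref{eq:inner} holds with $\zeta_{21}$ in place of $\zeta$.

By \cref{eq:blocks}, $\zeta_{21}\approx\sum_iK_i\gamma_i$, where $\gamma_i=\tw(z_i^*\zeta_{21})$ is central in the block $(2,1)$. That is, $g(x)\gamma_i\approx\gamma_if(x)$. Define $\xi_i(x)=\gamma_if(x)$. Then (a) follows from \cref{proposition:sectors}, and (b) is \cref{eq:inner} for $b=(x,0,0)$ and $b=(0,x,0)$.

\medskip\noindent\textit{Step 4: the lower bound.}
At time $T$ we have $WW^*=1$, so $ww^*-\pi=\sum_{i,j}K_iK_j^*(c_ic_j^*-\delta_{ij}\pi)$ has small $2$-norm. Comparing coefficients, so does each $c_ic_j^*-\delta_{ij}\pi$. Since $\Lambda(x)_T=W_TxW_T^*$, it follows that $\|\Lambda(x)_T-\Psi(x)\|_2$ is small. Let $x\in\mm_n$ be a traceless unitary. By \cref{eq:martingale,eq:energy} and (R1),
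\[|\partial\Lambda(x)|^2=1-\|\Lambda(x)_T\|_2^2\geq\kappa-C\varepsilon^{1/C}.\]
On the other hand, put $y_i=K_ix-\Psi(x)K_i$. By (a), (b) and \cref{proposition:sectors}, for every unitary $u$ we have $\partial\Lambda(x)\approx\sum_i\xi_i(y_i)\approx\sum_i\xi_i(u)f(u^*y_i)$. This proves (c).
\end{proof}

\section{Rigid Channels and Small Gates}\label{section:gates}

\subsection{Tracing Out the Gates}

We keep the setting of \cref{section:process}, and now use that the circuit is a $d$-circuit. For each $t$ separately, identify the input space and the output space of $\Gamma_t$ with $\cc^{d_t}\otimes\hs_t$, so that $G_{t,j}=F_{t,j}\otimes1$ and $d_t\leq d$. Let
\[\mathcal{M}=\bigoplus_{t=1}^T\mm_{d_t}\otimes\operatorname{End}(\hs_t),\qquad\mathcal{M}_0=\bigoplus_{t=1}^T\operatorname{End}(\hs_t),\]
each with the trace $\tau=\Tr/\Tr\pi$. Let $\Trg:\mathcal{M}\to\mathcal{M}_0$ be the partial trace over the gate registers $\cc^{d_t}$, which preserves $\tau$. Two flows define two elements of $\mathcal{M}$, acting on the input and output spaces respectively:
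\[\xi^*\eta=\Big(\sum_j\xi_{t,j}^*\eta_{t,j}\Big)_t,\qquad\xi\eta^*=\Big(\sum_j\xi_{t,j}\eta_{t,j}^*\Big)_t.\]

\begin{lemma}\label{lemma:symmetry}
For all processes $\phi,\psi$ we have $\Trg\big((\partial\phi)^*\,\partial\psi\big)=\Trg\big(\partial(\phi^*)\,(\partial(\psi^*))^*\big)$.
\end{lemma}
\begin{proof}
Fix $t$, write $G_j=G_{t,j}$, and use subscripts $-$ and $+$ for times $t-1$ and $t$. Before the partial trace, the two sides are
\begin{gather*}
\phi_-^*\psi_--\sum_j\phi_-^*G_j^*\psi_+G_j-\sum_jG_j^*\phi_+^*G_j\psi_-+\sum_jG_j^*\phi_+^*\psi_+G_j,\\
\sum_jG_j\phi_-^*\psi_-G_j^*-\sum_jG_j\phi_-^*G_j^*\psi_+-\sum_j\phi_+^*G_j\psi_-G_j^*+\phi_+^*\psi_+.
\end{gather*}
Under $\Trg$, a factor $G_j$ or $G_j^*$ can be moved from one end of a product to the other. Since $\sum_jG_j^*G_j=\sum_jG_jG_j^*=1$, the four terms match in order.
\end{proof}

For linear maps $\xi,\eta:\mm_n\to\mathcal{F}$, define linear maps $\mm_n\to\mathcal{M}_0$ by
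\[\In(\xi,\eta)(x)=\ex_u\Trg\big(\xi(u)^*\,\eta(ux)\big),\qquad\Out(\xi,\eta)(x)=\ex_u\Trg\big(\xi(u^*)\,\eta(x^*u^*)^*\big).\]
Their Choi matrices lie in $\mm_n\otimes\mathcal{M}_0$. On this algebra and on $\mm_n\otimes\mathcal{M}$ we use the trace $\Tr\otimes\tau$. For maps $N,N':\mm_n\to\mathcal{M}_0$ we write $N\simeq N'$, or $N(x)\simeq N'(x)$, if $\|J(N)-J(N')\|_1$ is small. This is much stronger than closeness at each $x$. It is preserved by the substitution $x\mapsto bxb'$ for bounded $b,b'$, because
\begin{equation}\label{eq:choi}
J\big(x\mapsto N(bxb')\big)=(b^{\mathrm T}\otimes1)\,J(N)\,(b'^{\mathrm T}\otimes1).
\end{equation}

\begin{lemma}\label{lemma:cs}
The Choi matrices of $\In(\xi,\eta)$ and $\Out(\xi,\eta)$ have $1$-norm at most
\[\big(\ex_u|\xi(u)|^2\big)^{1/2}\big(\ex_u|\eta(u)|^2\big)^{1/2}.\]
When $\xi=\eta$ they are positive, with trace $\ex_u|\xi(u)|^2$.
\end{lemma}
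\begin{proof}
By \cref{eq:haar}, $\ex_u\,\xi(u)^*\eta(ue_{bc})=\frac1n\sum_a\xi(e_{ab})^*\eta(e_{ac})$. So before applying $\Trg$, the Choi matrix of $\In(\xi,\eta)$ is $\hat\xi^*\hat\eta$. Here $\hat\xi$ is the direct sum over $t$ of the block matrices with entry $n^{-1/2}\xi(e_{ab})_{t,j}$ in row $(a,j)$ and column $b$, so that $\|\hat\xi\|_2^2=\ex_u|\xi(u)|^2$. Now apply Cauchy--Schwarz, and note that a partial trace preserves positivity and does not increase the $1$-norm. For $\Out$, use the entries $n^{-1/2}(\xi(e_{ba})_{t,j})^*$ instead.
\end{proof}

Hence, for maps $\xi,\eta$ that are bounded on unitaries, changing their values up to $\approx$ changes $\In$ and $\Out$ only up to $\simeq$. With $\xi_i$ from \cref{theorem:flow}, let
\[N_{ik}=\In(\xi_i,\xi_k),\qquad N'_{ik}=\Out(\xi_i,\xi_k),\qquad\xi_i^{a,b}(y)=\xi_i(ayb).\]

\begin{lemma}\label{lemma:rule}
For bounded $a,b,a',b'\in\mm_n$,
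\[\In(\xi_i^{a,b},\xi_k^{a',b'})(x)\simeq\tr(a^*a')\,N_{ik}(b^*xb'),\qquad\Out(\xi_i^{a,b},\xi_k^{a',b'})(x)\simeq\tr(bb'^*)\,N'_{ik}(axa'^*).\]
\end{lemma}
\begin{proof}
We have exactly $\In(\xi_i^{a,b},\xi_k^{a',b'})(x)=\In(\xi_i^{a,\pi},\xi_k^{a',\pi})(b^*xb')$. For unitary $b$ this is the substitution $u\mapsto ub^*$, and both sides are antilinear in $b$. Next, for each unitary $v$, the substitution $u\mapsto vu$ and \cref{theorem:flow}(a) give
\begin{align*}
\In(\xi_i^{a,\pi},\xi_k^{a',\pi})&=\In(\xi_i^{av,\pi},\xi_k^{a'v,\pi})\simeq\In(g(av)\xi_i,\ \xi_k^{a'v,\pi})\\
&=\In(\xi_i,\ g(v^*a^*)\xi_k^{a'v,\pi})\simeq\In(\xi_i,\ \xi_k^{v^*a^*a'v,\pi}).
\end{align*}
The average of the last map over $v$ is $\tr(a^*a')N_{ik}$.

For $\Out$, the substitution $u\mapsto ua$ gives $\Out(\xi_i^{a,b},\xi_k^{a',b'})(x)=\Out(\xi_i^{\pi,b},\xi_k^{\pi,b'})(axa'^*)$. The substitution $u\mapsto vu$ then gives
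\begin{align*}
\Out(\xi_i^{\pi,b},\xi_k^{\pi,b'})&\simeq\Out(\xi_if(v^*b),\ \xi_k^{\pi,v^*b'})\\
&=\Out(\xi_i,\ \xi_k^{\pi,v^*b'}f(b^*v))\simeq\Out(\xi_i,\ \xi_k^{\pi,v^*b'b^*v}).
\end{align*}
As $\Out$ is antilinear in its second argument, the average over $v$ is $\tr(bb'^*)N'_{ik}$.
\end{proof}

The next proposition says that, after the gate registers are traced out, the reference system is almost independent of the rest of the workspace. We write $I$ for the identity of the first factor of $\mm_n\otimes\mathcal{M}_0$.

\begin{proposition}\label{proposition:decouple}
We have $N_{ik}\simeq\delta_{ik}N_{11}$. Moreover, let $\rho=J(N_{11})$, and let $I\otimes s$ be the orthogonal projection of $\sqrt\rho$ onto $I\otimes\mathcal{M}_0$. Then $\|\sqrt\rho-I\otimes s\|_2$ is small.
\end{proposition}
\begin{proof}
Let $z\in\mm_n$ be bounded. Apply \cref{lemma:symmetry} with $(\phi,\psi)$ equal to
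\[(f(u),f(zux)),\qquad(g(u),g(zux)),\qquad(f(u),g(zux)),\]
and average over $u$. This gives three exact identities between an $\In$ map and an $\Out$ map. For instance, the third is
\[\In\big(\partial f,\ y\mapsto\partial g(zy)\big)=\Out\big(\partial f,\ y\mapsto\partial g(yz^*)\big).\]
By \cref{theorem:flow}(b),
\begin{align*}
\partial f(zy)&\approx\sum_k\xi_k^{K_kz,\pi}(y),&\partial f(yz^*)&\approx\sum_k\xi_k^{K_k,z^*}(y),\\
\partial g(zy)&\approx-\sum_k\xi_k^{z,K_k}(y),&\partial g(yz^*)&\approx-\sum_k\xi_k^{\pi,z^*K_k}(y).
\end{align*}
So by \cref{lemma:rule} the three identities become
\begin{align}
\sum_{i,k}\tr(K_i^*K_kz)\,N_{ik}(x)&\simeq\tr(z)\sum_{i,k}N'_{ik}(K_ixK_k^*),\label{eq:ff}\\
\tr(z)\sum_{i,k}N_{ik}(K_i^*xK_k)&\simeq\sum_{i,k}\tr(K_iK_k^*z)\,N'_{ik}(x),\label{eq:gg}\\
\sum_{i,k}\tr(K_i^*z)\,N_{ik}(xK_k)&\simeq\sum_{i,k}\tr(K_k^*z)\,N'_{ik}(K_ix).\label{eq:fg}
\end{align}
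By \cref{lemma:gram}, we can choose $z$ so that $(\tr(K_i^*K_kz))_{i,k}$ is any bounded $3\times3$ matrix, and the trace of this matrix is $\tr(z)$. Using traceless matrices in \cref{eq:ff} gives $N_{ik}\simeq\delta_{ik}N_{11}$. In the same way, \cref{eq:gg} gives $N'_{ik}\simeq\delta_{ik}N'_{11}$. Now \cref{eq:fg} with $z=z_l$ gives
\[N_{11}(xK_l)\simeq N'_{11}(K_lx).\]

Let $\rho'=J(N'_{11})$. Both $\rho$ and $\rho'$ are positive. By \cref{eq:choi} and taking adjoints, $\|\overline{K_l}\rho-\rho'\overline{K_l}\|_1$ is small, where the entrywise conjugate $\overline{K_l}$ acts on the first factor. By \cref{lemma:sqrt}, $\|\overline{K_l}\sqrt\rho-\sqrt{\rho'}\,\overline{K_l}\|_2$ is small. The matrices $\overline{K_l}$ also satisfy (R1). Applying (R1) to the coefficients of $\sqrt\rho$ and $\sqrt{\rho'}$ in an orthonormal basis of $\mathcal{M}_0$ and summing, we get
\[\kappa\|\sqrt\rho-I\otimes s\|_2^2\leq\sum_l\|\overline{K_l}\sqrt\rho-\sqrt{\rho'}\,\overline{K_l}\|_2^2.\qedhere\]
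\end{proof}

\subsection{From Decoupling to Non-Universality}\label{section:final}

\begin{theorem}\label{theorem:formal}
For every $\kappa>0$ there is $C\geq1$ with the following property. Let $\Psi$ be a $\kappa$-rigid channel on $\mm_n$, let $d<n$, and let $\Phi$ be a convex combination of maps implemented by $d$-circuits on $\cc^n$. Then
\[\Delta(\Phi,\Psi)\geq1-\tfrac1n\Tr(P_\Psi J(\Phi))\geq\left(\frac{1-d/n}{C}\right)^C.\]
\end{theorem}
\begin{proof}
The first inequality holds because $\Tr(P_\Psi J(\Psi))=n$. The middle quantity is affine in $\Phi$, so we may consider a single circuit. We then have to show that $1-d/n$ is small.

Let $\mu^2=\ex_u|\xi_1(u)|^2=\|\sqrt\rho\|_2^2$. By \cref{lemma:cs,proposition:decouple}, each $\ex_u|\xi_i(u)|^2$ differs from $\mu^2$ by a small amount. So \cref{theorem:flow}(c) gives
\begin{equation}\label{eq:mass}
\kappa\leq C\mu^2+C\varepsilon^{1/C}.
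\end{equation}

Let $\tilde\rho\in\mm_n\otimes\mathcal{M}$ be the Choi matrix of $x\mapsto\ex_u\,\xi_1(u)^*\xi_1(ux)$. It is positive and $\Trg\tilde\rho=\rho$. To detect its entanglement, define
\[\Omega=\Big(\frac1n\sum_{a,b}e_{ab}\otimes\Lambda(e_{ab})_{t-1}\Big)_t\in\mm_n\otimes\mathcal{M},\]
acting on the input spaces of the gates. The matrix $\frac1n\sum e_{ab}\otimes e_{ab}$ is a projection, and $x\mapsto\Lambda(x)_{t-1}$ is completely positive with $\Lambda(\pi)_{t-1}\leq1$. Hence $0\leq\Omega\leq1$, and the partial trace of $\Omega$ over the first factor is at most $1/n$. By \cref{eq:haar},
\[\|\Omega^{1/2}\tilde\rho^{1/2}\|_2^2=(\Tr\otimes\tau)(\tilde\rho\,\Omega)=\ex_{u,v}\ip{\xi_1(u)}{\xi_1(uv)\Lambda(v^*)}.\]
By \cref{theorem:flow}(a) this differs from $\mu^2$ by a small amount. Therefore $\|\Omega^{1/2}\tilde\rho^{1/2}\|_2-\mu$ is small.

We now bound the same norm from above. Let elements of $\mm_n\otimes\mathcal{M}_0$ multiply those of $\mm_n\otimes\mathcal{M}$ by acting as the identity on the gate registers. Let $Y=\rho^{-1/2}\tilde\rho^{1/2}$, with the inverse taken on the support. By \cref{eq:index} we have $\tilde\rho\leq d\rho$, and so
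\[\tilde\rho^{1/2}=\sqrt\rho\,Y,\qquad YY^*\leq d,\qquad\Trg(YY^*)\leq1.\]
The last inequality implies $\|ZY\|_2\leq\|Z\|_2$ for $Z\in\mm_n\otimes\mathcal{M}_0$, where the norm on the right is computed in $\mm_n\otimes\mathcal{M}_0$. So $\|\tilde\rho^{1/2}-(I\otimes s)Y\|_2$ is small by \cref{proposition:decouple}. Using $YY^*\leq d$, then the partial trace of $\Omega$, and then $d_t\leq d$, we get
\[\|\Omega^{1/2}(I\otimes s)Y\|_2^2\leq d\,(\Tr\otimes\tau)\big(\Omega\,(I\otimes s^2)\big)\leq\frac{d^2}{n}\,\tau(s^2)=\frac{d^2}{n^2}\|I\otimes s\|_2^2\leq\frac{d^2}{n^2}\mu^2.\]
Here $\tau(s^2)$ and $\|I\otimes s\|_2$ are computed in $\mathcal{M}_0$ and $\mm_n\otimes\mathcal{M}_0$.

Together, these estimates show that $(1-d/n)\mu$ is small. Multiplying \cref{eq:mass} by $(1-d/n)^2$ shows that $1-d/n$ is small, that is, $1-d/n\leq C\varepsilon^{1/C}$.
\end{proof}

This proves \cref{theorem:informal}. \Cref{theorem:main} is the case $n=2^{k+1}$ and $\ell=1$ of the next corollary. The case of general $\ell$ shows that the asymptotic quantum Birkhoff conjecture stays false after adding any finite set of unital gates.

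\begin{corollary}\label{corollary:main}
There is an absolute constant $\varepsilon_0>0$ such that for every sufficiently large even $n$, there is a unital channel $\Psi$ on $\mm_n$ with three Kraus operators and the following property. For every $\ell\geq1$, and every convex combination $\Phi$ of maps implemented by $(n/2)$-circuits on $(\cc^n)^{\otimes\ell}$,
\[\|\Phi-\Psi^{\otimes\ell}\|_\diamond\geq\Delta(\Phi,\Psi^{\otimes\ell})\geq\varepsilon_0.\]
\end{corollary}
\begin{proof}
Take $\Psi$ from \cref{theorem:exist} and $\varepsilon_0=(2C)^{-C}$ from \cref{theorem:formal}. Regard the last $\ell-1$ copies of $\cc^n$ as maximally mixed ancillas. This gives a convex combination $\Phi'$ of maps implemented by $(n/2)$-circuits on $\cc^n$. The normalized Choi matrix of $\Phi'-\Psi$ is a partial trace of that of $\Phi-\Psi^{\otimes\ell}$, so $\Delta(\Phi,\Psi^{\otimes\ell})\geq\Delta(\Phi',\Psi)\geq\varepsilon_0$.
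\end{proof}

Finally, ancillas in other states do not help either, as long as they are returned.

\begin{corollary}
Let $\Psi$ and $\varepsilon_0$ be as in \cref{corollary:main}. Suppose a product $\Gamma$ of $(n/2)$-gates acts on the input, a maximally mixed ancilla, and a catalyst in an arbitrary state $\sigma$. Suppose also that the reduced state of the catalyst is again $\sigma$ at the end when the input is maximally mixed. Then the channel $\Phi$ induced on the input satisfies $\Delta(\Phi,\Psi)\geq\varepsilon_0$.
\end{corollary}
\begin{proof}
Let $\omega$ be the product of $\sigma$ with the maximally mixed state of the input and ancilla. It is the unique state of maximal entropy whose catalyst marginal is $\sigma$. A unital channel does not decrease entropy, so $\Gamma(\omega)=\omega$. By \cref{eq:dirichlet} with $x=y=\omega$, the Kraus operators of $\Gamma$ commute with $\omega$, and hence with the spectral projections of $\sigma$. So $\Phi$ is a convex combination of maps implemented by $(n/2)$-circuits, in each of which $\pi_0$ is one of these projections tensored with the identity of the ancilla.
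\end{proof}

\end{document}
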